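\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}
\def\ord{\operatorname{ord}}
\def\hgt{\operatorname{ht}}

\title[A converse to Eisenstein's theorem]
{A converse to Eisenstein's theorem for nonlinear $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraicity criterion for formal solutions of nonlinear algebraic $q$-difference equations of any order and degree, when $q$ is a parameter. Under a nondegeneracy condition at $x=\infty$, a solution is algebraic if and only if its coefficients have finitely many poles and their degree and order in $q$ grow at most linearly. This happens if and only if its expansion at $q=1$ converges. We illustrate the result on a $q$-deformation of Painlev\'e II and on an implicit equation.

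We also show that, for regular singular equations of this kind with algebraic coefficients, the circle $|q|=1$ is a natural boundary of every transcendental solution.
\end{abstract}

\maketitle

\section*{Introduction}

Maillet's theorem, in the form given by Malgrange \cite{Mal}, bounds the growth of the formal solutions of a nonlinear differential equation. Zhang \cite{Zh} extended it to complex $q$-difference equations and Di Vizio \cite{DV08} to ultrametric ones. Her theorem applies when $q$ is a parameter. Let $y=\sum_{h\ge0}y_hx^h\in\C(q)[[x]]$ be a solution of
\begin{equation}\label{eq:main}
F\big(q,x,y(x),y(qx),\dots,y(q^nx)\big)=0,\qquad 0\ne F\in\C[q,x,w_0,\dots,w_n].
\end{equation}
Then $\deg_qy_h$ and $-\ord_qy_h$ are bounded above by $O(h^2)$, and by $O(h)$ in the regular singular case. If $y$ is algebraic over $\C(q,x)$, Eisenstein's theorem gives more:
\begin{quote}
$(\mathcal E)$ \ The poles of all the $y_h$ form a finite set, and there is a constant $C$ such that $\deg_qy_h\le Ch$ and $\ord_qy_h\ge-Ch$ for $h\ge1$.
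\end{quote}
Can a transcendental solution be that small?

For linear equations it cannot. Series satisfying $(\mathcal E)$ and a linear equation are $G_q$-functions in the sense of \cite{DV09}, and these are rational (see the introduction of \emph{loc.\ cit.}). Over number fields the corresponding statement is due to Andr\'e \cite[8.4.1]{DV02}. The classical argument continues the solution to a meromorphic function on the whole line and applies a criterion of Borel--Dwork type. It breaks down when $F$ is nonlinear in $w_0$ and $w_n$, since each step of the continuation may then multiply the number of sheets. The literature on nonlinear equations, such as \cite{CF,BCFM}, gives Gevrey bounds and asymptotics of the coefficients. We know of no algebraicity criterion for implicit equations.

We prove such a criterion here. Let $d\ge1$ be the total degree of $F$ in $w_0,\dots,w_n$, let $m$ be its degree in $x$, and let $F_\infty(q,w_0,\dots,w_n)$ be the coefficient of $x^m$. The simplest form of our result is the following.

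\begin{thm}\label{thm:intro}
Suppose that $F_\infty(1,w,\dots,w)$ has $d$ distinct roots. Let $y$ be a solution of \eqref{eq:main} whose coefficients have no pole at $q=1$. The following are equivalent:
\begin{enumerate}
\item $y$ is algebraic over $\C(q,x)$;
\item $y$ satisfies $(\mathcal E)$;
\item the series $y(e^\eps,x)\in\C[[\eps,x]]$ converges.
\end{enumerate}
If moreover $F_\infty$ involves only one of the $w_i$, then {\rm(1)} and {\rm(2)} are equivalent for every solution, with or without poles at $q=1$.
\end{thm}

Thus the perturbation series at $q=1$ of a transcendental solution always diverges, whatever cancellations the lower order terms may produce. The hypothesis on $F$ does not restrict its behaviour near $x=0$: any equation satisfies it after adding $x^M(w_0^d-1)$ with $M$ large. Theorem~\ref{thm:main} below has a weaker hypothesis, which can be tested at any root of unity. We have not been able to remove this hypothesis altogether.

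The proof uses the ultrametric places of $\C(q)$ only to clear denominators. Condition $(\mathcal E)$ implies convergence in the two variables $q$ and $x$. Near a root of unity, potential theory carries this convergence from $x=0$ to $x=\infty$; the idea goes back to Hartogs and was applied to small divisors by P\'erez-Marco \cite{PM}. The number of sheets is then bounded by a lemma of Chatzidakis and Hrushovski \cite{CH}, which is related to the work of Willis \cite{Wi} on locally compact groups.

\section{Algebraicity of formal solutions}

We write $y(q,x)$ when the dependence on $q$ matters, $\sigma$ for the operator $f(x)\mapsto f(qx)$, and $\theta=x\frac{d}{dx}$. A \emph{pole of $y$} is a point of $\C$ at which some $y_h$ has a pole.

\subsection{Two results valid for every equation}

The first statement needs neither a diophantine condition nor a condition on the Newton polygon.

\begin{prop}\label{prop:conv}
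Let $y$ be a solution of \eqref{eq:main} satisfying $(\mathcal E)$, and suppose that $q_0\in\C$ is not a pole of $y$. Then $y$ defines a holomorphic function of $(q,x)$ near $(q_0,0)$.
\end{prop}

In the second one $q$ is a complex number. It is a nonlinear counterpart of the fact that a solution of a linear equation which is meromorphic at $0$ and at $\infty$ is rational.

\begin{prop}\label{prop:ends}
Let $q\in\C^*$, $|q|\ne1$, and let $y\in\C[[x]]$ be a convergent series such that the $y(q^jx)$, $j\in\Z$, are algebraically dependent over $\C(x)$. Suppose that one analytic continuation of $y$ is given near $\infty$ by a convergent Puiseux series in $1/x$. Then $y$ is algebraic over $\C(x)$.
\end{prop}

\subsection{Statement of the main result}

For $a\in\Q$, let $\mu(a)$ be the maximum of $i+a(\alpha_0+\dots+\alpha_n)$ over the monomials $x^iw_0^{\alpha_0}\cdots w_n^{\alpha_n}$ occurring in $F$.

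Let $\zeta$ be a root of unity of order $N$ which is not a pole of $y$. The vector
$$
g=\big(y(\zeta,\zeta^jx)\big)_{j\in\Z/N}
$$
is a solution of the system of $N$ algebraic equations
$$
F_j(x,W):=F(\zeta,\zeta^jx,W_j,W_{j+1},\dots,W_{j+n})=0,\qquad j\in\Z/N .
$$
Let $J=\big(\frac{\partial F_j}{\partial W_i}(x,g)\big)$ be its Jacobian matrix. If $J$ is invertible, every derivation of $\C(x,g)$ over $\C(x)$ kills $g$, so $g$ is algebraic over $\C(x)$. We then denote by $\cC$ the compact Riemann surface of $\C(x,g)$.

\begin{defn}\label{def:nd}
The solution $y$ is \emph{nondegenerate at $\zeta$} if $\zeta$ is not a pole of $y$, the matrix $J$ is invertible, and there are $a\in\Q$ and a point $P_\infty\in\cC$ above $x=\infty$ near which
$$
g=O(|x|^a)\quad\hbox{and}\quad J^{-1}=O(|x|^{a-\mu(a)}).
$$
\end{defn}

For $\zeta=1$ put $p(x,w)=F(1,x,w,\dots,w)$. Then $g=y(1,x)$ is a root of $p$, and $J=\frac{\partial p}{\partial w}(x,g)$. The condition holds as soon as \emph{one} branch $g\sim cx^a$ at infinity has for leading coefficient a simple root of the part of weight $\mu(a)$ of $p$, evaluated at $x=1$. The next criterion depends on $F$ alone.

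\begin{prop}\label{prop:crit}
Suppose that $\zeta=1$, or that $F_\infty$ involves only one of the $w_i$. If $F_\infty(\zeta,w,\dots,w)$ has $d$ distinct roots, then every solution having no pole at $\zeta$ is nondegenerate at $\zeta$.
\end{prop}

We expand $y$ at $q=\zeta$:
\begin{equation}\label{eq:exp}
y(\zeta e^\eps,x)=\sum_{k\ge0}f_k(x)\,\eps^k,\qquad f_k\in\C[[x]].
\end{equation}
In the nondegenerate case all the $f_k$ are meromorphic functions on $\cC$ (Lemma~\ref{lem:poles}). Recall that a set is \emph{polar} if it is locally contained in the set where a subharmonic function $\not\equiv-\infty$ equals $-\infty$. Such a set has Hausdorff dimension zero.

\begin{thm}\label{thm:main}
Let $y$ be a solution of \eqref{eq:main} which is nondegenerate at a root of unity $\zeta$. The following are equivalent:
\begin{enumerate}
\item $y$ is algebraic over $\C(q,x)$;
\item $y$ satisfies $(\mathcal E)$;
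\item $y$ defines a holomorphic function near $(\zeta,0)$;
\item the set of $P\in\cC$ for which $\sum_kf_k(P)\eps^k$ has a positive radius of convergence is not polar.
\end{enumerate}
\end{thm}

\section{Examples}

Both examples are regular singular in the sense of \S\ref{sec:circle}, so that their degrees in $q$ grow at most linearly.

\subsection{A $q$-deformation of Painlev\'e II}

Consider the equation
$$
\big(y(x)+x\big)\big(y(x)y(qx)-1\big)\big(y(x)y(q^{-1}x)-1\big)=qx^2y(x)
$$
of \cite[\S2.2]{DV08}. It has two solutions $y^\pm=1\pm\frac{q}{1+q}x+\cdots$. The recursion for the next coefficients divides only by $q$ and by factors $1+q^h$, so $q=1$ is not a pole. We have
$$
p(x,w)=(w^3-w-x)(w^2+xw-1).
$$
The series $y^+(1,x)$ is a root of the first factor, and it has a branch $w\sim x^{1/3}$ on which $J\sim3x^2$. The series $y^-(1,x)$ is a root of the second factor, and it has a branch $w\sim-x$ on which $J\sim x^4$. Since $\mu(1/3)=7/3$ and $\mu(1)=5$, both solutions are nondegenerate at $1$.

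Neither of them is algebraic. Otherwise, for a transcendental $q$ with $|q|>1$, the equation would continue it to a meromorphic function on $\C$. It would then be rational, and so would its specialization at $q=1$, which is not the case. Hence the expansions of $y^\pm$ at $q=1$ diverge outside a polar set. By Theorem~\ref{thm:circle}, their poles are dense in the unit circle.

\subsection{An implicit equation}

The equation
$$
y(x)+y(qx)=x\big(1+y(x)^2+y(qx)^3\big)
$$
has a unique solution $y\in x\Q(q)[[x]]$, whose poles are roots of the polynomials $1+q^h$. It cannot be solved rationally for $y(x)$ or for $y(qx)$. Theorem~\ref{thm:intro} applies, since $1+w^2+w^3$ has three distinct roots.

Suppose that $y$ is algebraic, and take for $q$ a transcendental number with $|q|<1$. For every $r$, the function $y$ lies in a tower of quadratic extensions of $\C(x,y(q^rx))$. For $r$ large, $y(q^rx)$ is holomorphic on a disc containing all finite branch points of $y$. So the monodromy group of $y$, which is its Galois group over $\overline{\Q(q)}(x)$, is a $2$-group. Now $y(1,x)$ is the residue of $y$ for a valuation above $q=1$, so its degree over $\overline\Q(x)$ is a power of $2$. But this degree is $3$. Therefore $y$ is transcendental, and the same conclusions hold as in the first example.

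\section{Proofs}

\subsection{Proof of Proposition \ref{prop:ends}}

The following lemma is a variant of \cite[Lemma 1.6]{CH}. We include the short proof.

\begin{lem}\label{lem:CH}
Let $\sigma$ be an automorphism of a field, and let $K_0$ be a subfield with $\sigma(K_0)=K_0$. Let $z$ be an element whose transforms $z_j=\sigma^j(z)$, $j\in\Z$, are algebraically dependent over $K_0$. For $r<s$ set $E(r,s)=K_0(z_j:\ j\le r\hbox{ or }j\ge s)$.
\begin{enumerate}
\item The field $K=K_0(z_j:j\in\Z)$ has finite transcendence degree over $K_0$. It is algebraic over $K_0(z_j:j\le r)$ and over $K_0(z_j:j\ge r)$, for every $r$.
\item The degree of $z$ over $E(-r,r)$ is bounded independently of $r\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $s$ minimal such that $z_0,\dots,z_s$ are dependent. Then $z_s$ is algebraic over $K_0(z_0,\dots,z_{s-1})$ and $z_0$ is algebraic over $K_0(z_1,\dots,z_s)$. This gives (1).

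The degree $[K:E(r,s)]$ is finite and depends only on $s-r$. Call it $\nu(s-r)$. The ratio $\nu(r+1)/\nu(r)$ is the degree of $z_r$ over $E(0,r+1)$, that is, the degree of $z$ over $E(-r,1)$. It is nondecreasing in $r$, and bounded by the degree of $z$ over $K_0(z_j:j\ge1)$. So it is eventually constant, and $\nu(r)=c\lambda^r$ for large $r$, with $c,\lambda>0$.

Let $E=E(-r,r)$. The elements $z_1,\dots,z_{r-1}$ generate $E(-r,0)$ over $E(z)$. They also generate $K$ over $E(0,r)$, which contains $E(z)$. Hence $[E(-r,0):E(z)]\ge\nu(r)$. As $[K:E(-r,0)]=\nu(r)$, we get $[E(z):E]\le\nu(2r)/\nu(r)^2=1/c$ for large $r$.
\end{proof}

We may assume that $|q|>1$. Write $q=e^\tau$ and $x=e^t$.

\subsubsection*{Step 1. Reduction to a $q$-spiral}
Let $R\ge1$ be an integer. For $r$ large, the functions $y(q^jx)$ with $j\le-r$ are holomorphic on the disc $|x|<R$. By Lemma~\ref{lem:CH}(1), $y$ is a root of a separable polynomial $Q_R$ whose coefficients are polynomials in $x$ and in these functions. Every continuation of $y$ inside the disc is again a root of $Q_R$. The zeros in $|x|<R$ of the leading coefficient and of the discriminant of $Q_R$, for all $R$, form a countable set. Choose a line $\Lambda=t_0+\R\tau$ such that the spiral $e^\Lambda$ avoids this set.

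Let $\cM$ be the field of germs of meromorphic functions along $\Lambda$. Translation by $\tau$ is an automorphism $\sigma$ of $\cM$. The series $y$ continues along the whole spiral and defines $\tilde y\in\cM$. The $\sigma^j\tilde y$ agree with the $y(q^jx)$ near the end $x\to0$, so they are algebraically dependent over $\C(x)$.

Now take a determination of the given Puiseux series near the end $x\to\infty$. At a point of the spiral it is a root of some $Q_R$, so it can be continued backwards along the spiral. We obtain $z\in\cM$ with two properties. First, $z$ is given by a convergent Puiseux series near each end; near $0$ this holds because $z$ is a root of $Q_R$. Second, $z$ is algebraic over $\C(x,\sigma^j\tilde y:j\in\Z)$. The latter field is stable under $\sigma$ and has finite transcendence degree, so the $z_j=\sigma^jz$ are algebraically dependent over $\C(x)$. Since $y$ is a continuation of $z$, it is enough to show that $z$ is algebraic.

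\subsubsection*{Step 2. The number of sheets is bounded}
Choose an integer $s\ge1$ such that both Puiseux series are Laurent series in $u=e^{t/s}$, and put $\rho=|q|^{1/s}>1$. There are $c_0,c_\infty>0$ with the following properties. For $j\le-r$, the function $z_j$ agrees on the relevant half-line with a meromorphic function on the disc $|u|<c_0\rho^r$. For $j\ge r$, it agrees with a meromorphic function on the disc $c_\infty\rho^{-r}<|u|\le\infty$.

Let $A_r$ be the intersection of the two discs, and let $\cM(A_r)$ be its field of meromorphic functions. For large $r$ the annulus $A_r$ contains $u_0=e^{t_0/s}$, and we regard all functions as germs at $u_0$. With $K_0=\C(u)$, we have $E(-r,r)\subset\cM(A_r)$. By Lemma~\ref{lem:CH}(2), the degree of $z$ over $\cM(A_r)$ is bounded. These fields decrease with $r$, so the monic minimal polynomial $Q$ of $z$ over $\cM(A_r)$ does not depend on $r$ for large $r$. Its coefficients are therefore meromorphic on $\C^*$.

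By Lemma~\ref{lem:CH}(1), $z$ is also a root of a monic polynomial with coefficients meromorphic on the whole disc $|u|<c_0\rho^r$. This polynomial is divisible by $Q$ over $A_r$, hence over the punctured disc. So the roots of $Q$ are $O(|u|^{-C})$ as $u\to0$, for some $C$, and the coefficients of $Q$ are meromorphic at $0$. The same argument applies at $\infty$. Thus the coefficients of $Q$ are rational in $u$, and $z$ is algebraic. \qed

\subsection{Proof of Proposition \ref{prop:conv}}\label{sec:conv}

We start with the reduction used in \cite{Mal} and \cite{DV08}. Replacing $F$ by one of its iterated partial derivatives in the $w_i$, we may assume that the $\partial F/\partial w_i$ do not all vanish along $y$. Let $l$ be the least of their orders in $x$ along $y$, and let $\chi_i\in\C(q)$ be their coefficients of $x^l$. Choose $\kappa>l$ such that $\sum_i\chi_iq^{ih}\ne0$ for all $h>\kappa$, and write
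$$
y=\sum_{h\le\kappa}y_hx^h+x^\kappa\psi,\qquad \psi=\sum_{h\ge1}\psi_hx^h .
$$
We expand $F$ by Taylor's formula around the truncation, divide by $x^{\kappa+l}$, and clear the denominators in $q$. This gives
\begin{equation}\label{eq:red}
\chi(q,\sigma)\psi=x\,M(q,x,\psi,\sigma\psi,\dots,\sigma^n\psi),
\end{equation}
where $\chi\in\C[q,T]$ and $M$ are polynomials and $\chi(q,q^h)\ne0$ for $h\ge1$. Thus $\chi(q,q^h)\psi_h$ is a polynomial in $q,\psi_1,\dots,\psi_{h-1}$.

We shall use twice the following majorant argument.
\begin{quote}
$(*)$ Let $\|\cdot\|$ be a submultiplicative norm on a ring containing $\C[q]$ and the $\psi_h$, with $\|q\|=1$. If $\|\psi_h\|\le C\|\chi(q,q^h)\psi_h\|$ for all $h\ge1$, then $\|\psi_h\|\le B^h$ for some $B$.
\end{quote}
Indeed, let $M^*(x,A)$ be obtained from $M$ by replacing each coefficient in $\C[q]$ by its norm and each $\sigma^i\psi$ by $A$. By induction on $h$, the series $\sum\|\psi_h\|x^h$ is majorized by the solution of $A=CxM^*(x,A)$ with $A(0)=0$. This solution converges.

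\subsubsection*{Step 1. The denominators}
Let $\alpha\in\C^*$. The number of monomials of $\chi(q,q^h)$ is bounded independently of $h$. By the Vandermonde determinant, so is its order of vanishing at $\alpha$. Hence $(*)$ applies to the ultrametric norm of $\C(q)$ at $\alpha$, and $\psi_h$ has a pole of order $O(h)$ at $\alpha$. Together with $(\mathcal E)$, this provides a nonzero $\delta\in\C[q]$ such that every $\delta^h\psi_h$ is a polynomial of degree $O(h)$.

Write $\chi=\gamma(q)\widetilde\chi(q,T)$, where $\gamma\in\C[q]$ and the coefficients of $\widetilde\chi$ as a polynomial in $T$ have no common zero. Put $\varphi(x)=\psi(\gamma\delta x)$. Its coefficients $\varphi_h$ are polynomials of degree at most $Dh$, for some $D\ge1$. It satisfies
$$
\widetilde\chi(q,\sigma)\varphi=x\,\delta\,M(q,\gamma\delta x,\varphi,\dots,\sigma^n\varphi),
$$
which is again an equation of the form \eqref{eq:red}.

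\subsubsection*{Step 2. There are no small divisors}
Let $\|\cdot\|$ be the supremum norm on the circle $|q|=1$, and let $q_*$ be a point of the circle where $|\varphi_h|$ is maximal. Bernstein's inequality $\|\varphi_h'\|\le Dh\|\varphi_h\|$ gives
$$
|\varphi_h(q_*e^{it/h})|\ge\tfrac12\|\varphi_h\|\qquad\hbox{for real $t$ with }|t|\le\tfrac1{2D}.
$$
At $q=q_*e^{it/h}$ we have $\widetilde\chi(q,q^h)=\widetilde\chi(q_*,q_*^he^{it})+O(1/h)$. The function
$$
(q,T)\longmapsto\max_{|t|\le1/(2D)}|\widetilde\chi(q,Te^{it})|
$$
is continuous on the torus $|q|=|T|=1$. It is positive there, because no $\widetilde\chi(q,\cdot)$ is the zero polynomial. So it has a positive minimum. Consequently $\|\varphi_h\|\le C\|\widetilde\chi(q,q^h)\varphi_h\|$ for large $h$, and for all $h$ after increasing $C$.

By $(*)$ we get $\|\varphi_h\|\le B^h$, hence $|\varphi_h(q)|\le B^h\max(1,|q|)^{Dh}$ for all $q\in\C$. Take a small closed disc centered at $q_0$ which contains no pole of $y$, and on whose boundary $\gamma\delta$ does not vanish. The $\psi_h=(\gamma\delta)^{-h}\varphi_h$ grow at most exponentially on the boundary. By the maximum principle, the same bound holds on the disc. \qed

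\subsection{Proof of Theorem \ref{thm:main}}

The implication $(1)\Rightarrow(2)$ is Eisenstein's theorem over $\C(q)$. It follows by induction from \eqref{eq:red} with $n=0$, since $\chi$ is then a fixed polynomial in $q$. The implication $(2)\Rightarrow(3)$ is Proposition~\ref{prop:conv}, and $(3)\Rightarrow(4)$ is clear. To prove $(4)\Rightarrow(1)$ we need two lemmas.

\begin{lem}\label{lem:poles}
The $f_k$ belong to $\C(x,g)$. There is an effective divisor $\Delta$ on $\cC$ such that $\operatorname{div}(f_k)\ge-(k+1)\Delta$ whenever $f_k\ne0$. Moreover $f_k=O(|x|^a)$ at $P_\infty$ for every $k$.
\end{lem}

\begin{proof}
Put $Y_j(x)=y(\zeta e^\eps,\zeta^jx)$ and $(Y_j)_{j\in\Z/N}=\sum_kg_k\eps^k$. Thus $g_0=g$, and $f_k$ is the component of index $0$ of $g_k$. Equation \eqref{eq:main} becomes
$$
F\big(\zeta e^\eps,\zeta^jx,\,Y_j,\,e^{\eps\theta}Y_{j+1},\dots,e^{n\eps\theta}Y_{j+n}\big)=0,\qquad j\in\Z/N .
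$$
Take the coefficient of $\eps^k$, for $k\ge1$. Each component of $Jg_k$ is a $\C$-linear combination of terms
\begin{equation}\label{eq:term}
x^i\prod_{\nu=1}^{r}\theta^{l_\nu}g_{k_\nu,j_\nu},\qquad k_\nu<k,\quad\sum_\nu(k_\nu+l_\nu)\le k,
\end{equation}
where $g_{k,j}$ is the $j$-th component of $g_k$, and $F$ contains a monomial of degree $i$ in $x$ and of total degree $r$ in the $w$'s. By induction, $g_k$ has its components in $\C(x,g)$.

At $P_\infty$ the derivation $\theta$ does not increase the order of growth. If $g_0,\dots,g_{k-1}$ are $O(|x|^a)$, then each term \eqref{eq:term} is $O(|x|^{\mu(a)})$. So $g_k=O(|x|^a)$ by Definition~\ref{def:nd}.

Let $S\subset\cC$ be the finite set of points where $x$ is ramified or where $x$, $g$ or $J^{-1}$ has a pole. Outside $S$ no $g_k$ has a pole. Fix $P\in S$ and let $\pi(\cdot)\ge0$ denote the order of the pole at $P$. Choose $A,b\ge0$ such that
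$$
m\,\pi(x)+\pi(J^{-1})+d\,\pi(g)\le A\quad\hbox{and}\quad\pi(\theta f)\le\pi(f)+b\ \hbox{ for all }f,
$$
and put $B=2A+b$. We show by induction that $\pi(g_k)\le Bk-A$ for $k\ge1$. In a term \eqref{eq:term}, let $s$ be the number of indices $\nu$ with $k_\nu\ge1$, and let $k'=\sum k_\nu$. After multiplication by $J^{-1}$, this term has a pole of order at most
$$
A+Bk'-sA+b(k-k').
$$
This is at most $Bk-A$ in each of the three cases: if $s\ge2$, because $b\le B$; if $s=1$, because $k'\le k-1$; and if $s=0$, because $k'=0$.
\end{proof}

The second lemma is a standard form of the Bernstein--Walsh inequality.

\begin{lem}\label{lem:BW}
Under assumption {\rm(4)}, for every compact set $X\subset\cC$ disjoint from the support of $\Delta$ there is $B$ such that $|f_k|\le B^{k+1}$ on $X$ for all $k$.
\end{lem}

\begin{proof}
Fix a smooth metric on $\cC$ and one on $\mathcal O(\Delta)$, and let $s_\Delta$ be the canonical section. For $f_k\ne0$ set $u_k=\frac1{k+1}\log|f_k|+\log\|s_\Delta\|$. The Laplacians of the $u_k$ are bounded below by a common constant. By Green's formula, the mean value of $u_k$ is at least $M_k-C$, where $M_k=\max u_k$ and $C$ does not depend on $k$.

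It is enough to show that the $M_k$ are bounded above. If they are not, choose $k_j$ with $M_{k_j}\ge2^j$, and put $u=\sum_{j\ge1}2^{-j}(u_{k_j}-M_{k_j})$. This function is integrable, and it is locally the sum of a subharmonic function and a smooth one. So the set $\{u=-\infty\}$ is polar. But it contains every point outside the support of $\Delta$ at which $\sum f_k\eps^k$ has a positive radius of convergence. This contradicts (4).
\end{proof}

Assume (4). Let $P_0\in\cC$ be the point above $x=0$ defined by the embedding $\C(x,g)\subset\C((x))$. All the $f_k$ are holomorphic at $P_0$. If $t$ is a local parameter at $P_\infty$, Lemma~\ref{lem:poles} gives an integer $r$ such that all the $t^rf_k$ are holomorphic at $P_\infty$. Apply Lemma~\ref{lem:BW} to small circles around $P_0$ and $P_\infty$, and then the maximum principle. We obtain exponential bounds for the $f_k$ on a disc around $P_0$, and for the $t^rf_k$ on a disc around $P_\infty$. Join the two discs by a path which avoids the support of $\Delta$, the poles of $x$ and its ramification points. Lemma~\ref{lem:BW} gives an exponential bound on a neighborhood of this path too.

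There is therefore $\eps_0>0$ with the following properties. For $|\eps|<\eps_0$, the number $q=\zeta e^\eps$ is not a pole of $y$, and the series $y(q,x)$ converges near $x=0$. The sum of \eqref{eq:exp} continues it along the path to a convergent Puiseux series at infinity.

We discard the values of $q$ with $|q|=1$, and the finitely many for which $F(q,\cdot)$ vanishes identically. For the remaining ones, $y(q,x)$ is algebraic over $\C(x)$ by Proposition~\ref{prop:ends}. These values are uncountably many. So there is an integer $D$ such that the series $x^iy(q,x)^j$, $0\le i,j\le D$, are linearly dependent over $\C$ for infinitely many $q$. The maximal minors of the matrix of their coefficients are rational functions of $q$ with infinitely many zeros, hence they vanish. Thus the $x^iy^j$ are linearly dependent over $\C(q)$, and $y$ is algebraic. \qed

\subsection{Proof of Proposition \ref{prop:crit} and of Theorem \ref{thm:intro}}

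Put $G(w)=F_\infty(\zeta,w,\dots,w)$. In both cases of the proposition there is an index $s$ such that
$$
F_j=\zeta^{jm}x^mG(W_{j+s})+R_j,
$$
where $R_j$ has degree less than $m$ in $x$ and total degree at most $d$ in $W$. Extend the valuation of $\C(x)$ at infinity to $\C(x,g)$ and write it multiplicatively, so that $|x|>1$.

Suppose that the largest component of $g$ has value $>1$, and write its index as $j+s$. Then the term in $x^mW_{j+s}^d$ strictly dominates all other terms of $F_j(x,g)$, which is impossible. So all components of $g$ are integral, and their residues are roots of $G$. These roots are simple. Hence $x^{-m}J$ reduces to the product of a permutation matrix and an invertible diagonal matrix. It follows that $J$ is invertible and $g$ is algebraic. The valuation then defines a point $P_\infty$, at which $J^{-1}=O(|x|^{-m})$. This is Definition~\ref{def:nd} with $a=0$.

The first part of Theorem~\ref{thm:intro} now follows from Theorem~\ref{thm:main} with $\zeta=1$. For the last assertion, note that $F_\infty(\zeta,w,\dots,w)$ has $d$ distinct roots for all but finitely many roots of unity $\zeta$. If $y$ satisfies $(\mathcal E)$, one of these $\zeta$ is not a pole of $y$, and Theorem~\ref{thm:main} applies at $\zeta$. The converse is Eisenstein's theorem. \qed

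\section{The circle $|q|=1$ as a natural boundary}\label{sec:circle}

We call $y$ \emph{regular singular} if, along $y$, the series $\partial F/\partial w_0$ and $\partial F/\partial w_n$ are nonzero and both have the least order in $x$ among all the $\partial F/\partial w_i$. This means that the only finite side of the Newton polygon of the linearized operator is horizontal. In this case the ultrametric Maillet--Malgrange theorem \cite[\S1.3]{DV08} says that $y$ converges for the $q$-adic and the $q^{-1}$-adic norms. In other words, the two inequalities in $(\mathcal E)$ hold.

For the linear cohomological equation, the singularities in $q$ along the unit circle were studied by Marmi and Sauzin \cite{MS}. In the nonlinear case we obtain:

\begin{thm}\label{thm:circle}
Let $F$ have coefficients in $\overline\Q$, and let $y\in\overline\Q(q)[[x]]$ be a transcendental solution of \eqref{eq:main}. Suppose that $y$ is nondegenerate at some root of unity, or that $F$ satisfies both hypotheses on $F_\infty$ made in Theorem~\ref{thm:intro}. Then at least one of the following holds:
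\begin{enumerate}
\item one of the sequences $\frac1h\deg_qy_h$ and $-\frac1h\ord_qy_h$ is not bounded above;
\item every point of the unit circle is an accumulation point of poles of $y$.
\end{enumerate}
In particular, if $y$ is regular singular, there is no $q_0$ with $|q_0|=1$ such that $y$ is holomorphic near $(q_0,0)$.
\end{thm}

\begin{proof}
Suppose that (1) fails. By Theorems~\ref{thm:intro} and~\ref{thm:main}, $y$ has infinitely many poles. Let $K$ be a number field over which $F$ and $y_0,\dots,y_\kappa$ are defined, in the notation of \S\ref{sec:conv}. By \eqref{eq:red}, all the $y_h$ lie in $K(q)$. So the set of poles is stable under $\operatorname{Gal}(\overline\Q/K)$.

Equation \eqref{eq:red} also shows that, with finitely many exceptions, a pole $\alpha$ satisfies $\chi(\alpha,T)\not\equiv0$ and $\chi(\alpha,\alpha^h)=0$ for some $h\ge1$. Each $h$ accounts for finitely many poles. Let $\hgt$ denote the absolute logarithmic Weil height. The usual bound for the height of a root of $\chi(\alpha,T)$ gives
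$$
h\,\hgt(\alpha)=\hgt(\alpha^h)\le C\big(\hgt(\alpha)+1\big),
$$
where $C$ depends only on $\chi$. Hence there is a sequence of distinct nonzero poles whose heights tend to $0$. By Bilu's theorem \cite{Bi}, in its version over number fields \cite{BR}, the $\operatorname{Gal}(\overline\Q/K)$-orbits of such a sequence are equidistributed with respect to the uniform measure on the unit circle. This proves (2).

Finally, if $y$ were holomorphic near $(q_0,0)$, all the $y_h$ would be holomorphic on a fixed neighborhood of $q_0$, which (2) forbids.
\end{proof}

\end{document}
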